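\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title{A short proof of Suzuki's theorem on Fano indices of $\mathbb Q$-Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof, without a computer, of Suzuki's theorem on the possible
Fano indices of $\Q$-Fano 3-folds and on the Hilbert series in the case of the
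largest index $19$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The Fano index is one of the basic invariants in the classification of
$\Q$-Fano 3-folds. Suzuki \cite{Su} found its sharp upper bound by a computer
search. This paper proves her theorem by an argument that can be checked
entirely by hand. The ground field is $\C$.

\begin{definition}
A \emph{$\Q$-Fano 3-fold} is a normal projective 3-fold $X$ of Picard number
one, with $\Q$-factorial terminal singularities, such that $-K_X$ is ample.
\end{definition}

\begin{definition}
The \emph{Gorenstein index} $r=r(X)$ is the least positive integer for which
$rK_X$ is Cartier. The \emph{Fano index} $f=f(X)$ is the largest integer for
which there is a linear equivalence $-K_X\sim fA$ with $A$ a Weil divisor.
\end{definition}

\begin{thm}[Suzuki]\label{main}
Put $\F=\{1,2,\dots,11,13,17,19\}$. Let $X$ be a $\Q$-Fano $3$-fold, and write
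$-K_X\sim f(X)A$.
\begin{enumerate}
\item The index $f(X)$ belongs to $\F$.
\item The space $\PP(3,4,5,7)$ is a $\Q$-Fano $3$-fold of Fano index $19$.
Whenever $f(X)=19$,
\[
\sum_{n\ge0}h^0(X,\Oh_X(nA))\,t^n=\frac1{(1-t^3)(1-t^4)(1-t^5)(1-t^7)}.
\]
\item Every element of $\F\setminus\{10\}$ is the Fano index of a $\Q$-Fano
$3$-fold.
\end{enumerate}
\end{thm}

The proof in \cite{Su} obtains $f\le50$ from Kawamata's inequality between
$-K_X^3$ and $-K_X\cdot c_2(X)$ \cite{Ka2}. It then tests $25161$ baskets of
singularities by machine for each remaining $f$. Prokhorov \cite{Pr}, building
on this theorem, a further computer search and Sarkisov links, showed that
$f\ne10$ and that $f=19$ characterizes $\PP(3,4,5,7)$. Kawamata's inequality
has since been sharpened, using the theory of foliations, by H.~Liu and J.~Liu
\cite{LL} and by Jiang, H.~Liu and J.~Liu \cite{JLL}. The use of such
sharpenings to bound Fano indices is known; see \cite{JL,Li}. Indeed,
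\cite[Theorem~3.8]{JLL} and \cite[Proposition~2.4]{Su} together give $f\le20$
at once.

We make two simplifications. First, we prove the terminal case of the inequality
of \cite{JLL} directly, with no foliation theory. Following Wahl's
characterization of projective space \cite{Wa}, we turn an ample subsheaf of
rank one of the tangent sheaf into a derivation of a graded ring. Exponentiating
the derivation gives the rational curves that are needed. Second, we show that
this inequality makes the search unnecessary. For $f\ge12$, $f\ne13,17$, it
leaves only three pairs $(f,r)$. A single quadratic congruence rules out two of
them and determines the basket of the third.

From \cite{Su} we borrow the quantity $B(X)$ and the idea of splitting indices
into prime powers, and from \cite{Ka2} the use of the Harder--Narasimhan
filtration. No result of \cite{Su,Ka2,Pr,LL,JLL} is assumed.

\section{Preliminaries}

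This section contains the two tools of the proof: a congruence coming from the
Riemann--Roch formula, and a bound for the tangent sheaf. Let $X$ be a $\Q$-Fano
3-fold with Gorenstein index $r$ and Fano index $f$. Write $K=K_X$ and
$-K\sim fA$. The smooth locus $U$ of $X$ has finite complement, so a general
very ample surface in $X$ is smooth and lies in $U$.

For every Weil divisor $D$ the sheaf $\Oh_X(D)$ is Cohen--Macaulay
\cite[Corollary~5.25]{KM}. Kawamata--Viehweg vanishing
\cite[Theorem~1-2-5]{KMM} and Serre duality give
\begin{equation}\label{van}
H^i(X,\Oh_X(D))=0\quad
\begin{cases}
\text{for $i>0$, if $D-K$ is ample,}\\
\text{for $i<3$, if $-D$ is ample.}
\end{cases}
\end{equation}
In particular $\chi(\Oh_X)=1$.

A point $P\in X$ at which $K$ has index $r_P>1$ deforms to finitely many
quotient singularities of types $\frac1{r_k}(1,-1,b_k)$, where $b_k$ is prime to
$r_k\ge2$ and the $r_k$ have least common multiple $r_P$ \cite{Re}. The list of
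all these, as $P$ varies, is the \emph{basket} of $X$. Thus $r=\lcm(r_k)$. By
\cite[Corollary~5.2]{Ka1}, every Weil divisor $D$ satisfies $D\sim iK$ near $P$
for some $i\ge0$. We call $i$ a \emph{local index} of $D$ at the basket points
coming from $P$.

The next lemma is essentially \cite[Lemma~1.2]{Su}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $rD^3\in\Z$ for every Weil divisor $D$.
\item The local indices $i_k$ of $A$ satisfy $fi_k\equiv-1\pmod{r_k}$. Hence $f$
is prime to $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $rD$ is Cartier, so $rD\sim S_1-S_2$ for smooth very ample surfaces
$S_1,S_2\subset U$. Then $rD^3=(D|_{S_1})^2-(D|_{S_2})^2\in\Z$. Part (2) holds
because $-K\sim fA\sim fi_kK$ locally.
\end{proof}

\begin{thm}[Reid {\cite[Theorem~10.2, Corollary~10.3]{Re}}]\label{RR}
We have
\begin{equation}\label{24}
-K\cdot c_2(X)=24-\sum_k\Bigl(r_k-\frac1{r_k}\Bigr).
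\end{equation}
If $D$ is a Weil divisor with local indices $i_k$, then
\begin{align*}
\chi(D)={}&1+\frac{D(D-K)(2D-K)+D\cdot c_2(X)}{12}\\
&+\sum_k\ \sum_{j=0}^{i_k-1}
\left(\frac{\overline{jb_k}\,(r_k-\overline{jb_k})}{2r_k}
-\frac{r_k^2-1}{12r_k}\right),
\end{align*}
where the bar denotes the least nonnegative residue modulo $r_k$.
\end{thm}

The inner sum vanishes over a full period, so it depends only on $i_k$ and
$\pm b_k$ modulo $r_k$.

\begin{cor}\label{cong}
There are integers $u_k$ with $b_k\equiv-fu_k\pmod{r_k}$ and
\[
fA^3+\sum_k\frac{u_k^2}{r_k}\in\Z.
\]
\end{cor}

\begin{proof}
Let $i_k$ be local indices of $A$ and put $u_k=\overline{i_kb_k}$. Then
$b_k\equiv-fu_k$ by Lemma~\ref{basic}. Since $A+K$ has local indices $i_k+1$,
Theorem~\ref{RR} gives
\[
\chi(A)-\chi(A+K)=2+\frac{fA^3}2-\sum_k\frac{u_k(r_k-u_k)}{2r_k}.
\]
Now multiply by $2$.
\end{proof}

We turn to the tangent sheaf $T_X$. The following statements are contained in
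\cite[Propositions~3.8 and~3.6]{LL}. There the curves in (1) come from theorems
of Campana--P\u aun and Druel on foliations; here they are written down
explicitly. The last step of the proof of (1) is as in \cite{LL}.

\begin{prop}\label{tangent}
Let $L$ and $M$ be Weil divisors on $X$.
\begin{enumerate}
\item If $L$ is ample and there is a nonzero map $\Oh_X(L)\to T_X$, then $-K-2L$
is nef.
\item If there is a nonzero map $T_X\to\Oh_X(M)$, then $M$ is ample.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of $(1)$]
On $U$ the map is a nonzero derivation $\theta\colon\Oh_U\to\Oh_U(-L)$. As in
\cite{Wa}, we extend it to a derivation $\delta$ of degree $-1$ of
$\bigoplus_{n\in\Z}\Oh_U(nL)$. Choose local generators $e_i$ of $\Oh_U(L)$, with
$e_i=g_{ij}e_j$, and let $\delta_i$ be the local extension of $\theta$ with
$\delta_i(e_i)=0$. Then
\[
\delta_j-\delta_i=\frac{\theta(g_{ij})}{g_{ij}}\,\varepsilon,
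\]
where $\varepsilon$ is the Euler derivation, which multiplies by $n$ in degree
$n$. Since $\Oh_X(-L)$ has depth $3$ at the points of $X\setminus U$, we have
\[
H^1(U,\Oh_U(-L))=H^1(X,\Oh_X(-L))=0
\]
by \eqref{van}. So the cocycle $\theta(g_{ij})/g_{ij}$ is a coboundary
$h_i-h_j$, and the derivations $\delta_i+h_i\varepsilon$ glue to give $\delta$.

Thus $\delta$ acts on the ring $R=\bigoplus R_n$, where
$R_n=H^0(U,nL)=H^0(X,nL)$. As $R_{-1}=0$, we have $\delta^{n+1}R_n=0$. Take a
very general point $x\in U$, so that $\theta(x)\ne0$, and trivialize $\Oh_U(L)$
at $x$. By the Leibniz rule,
\[
\psi\colon R\to\C[\tau],\qquad
\psi(s)=\sum_{j\ge0}(\delta^js)(x)\,\frac{\tau^j}{j!},
\]
is a ring homomorphism. It sends $R_n$ to polynomials of degree at most $n$.

Embed $X$ by a basis $s_0,\dots,s_N$ of $R_m$, where $mL$ is very ample and
$s_0(x)\ne0$. The polynomials $\psi(s_i)$ satisfy the equations of $X$, so they
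define a morphism $\gamma\colon\PP^1\to X$ with $\gamma(0)=x$. It is not
constant, because the derivative of $\psi(s_i)/\psi(s_0)$ at $0$ is
$\theta(s_i/s_0)(x)$, which is nonzero for some $i$. Since
$\deg\psi(s_i)\le m$, we have
\[
\deg\gamma^*L\le1.
\]

Lift $\gamma$ to $\tilde\gamma\colon\PP^1\to Y$, where $\pi\colon Y\to X$ is a
fixed resolution which is an isomorphism over $U$. A rational curve through a
very general point of $Y$ is free \cite[Theorem~II.3.11]{Ko}, so
$\deg\tilde\gamma^*(-K_Y)\ge2$. The divisor $K_Y-\pi^*K$ is effective and does
not contain the curve. Hence $\deg\gamma^*(-K)\ge2\ge2\deg\gamma^*L$. This
proves (1), because the Picard number is one.
\end{proof}

\begin{proof}[Proof of $(2)$]
Otherwise $-M$ is ample or $M\equiv0$. Let $S\subset U$ be a general very ample
surface. The map gives a nonzero section of the middle term of
\[
0\to\Oh_S(M-S)\to\Omega^1_U(M)|_S\to\Omega^1_S(M)\to0.
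\]
The first term has no sections, so $H^0(S,\Omega^1_S(M))\ne0$. If $-M$ is ample,
this contradicts the Akizuki--Nakano vanishing theorem. If $M\equiv0$, then
$\Oh_S(M)$ is unitary flat, and Hodge symmetry gives $H^1(S,\Oh_S(-M))\ne0$. But
in the exact sequence
\[
H^1(X,\Oh_X(-M))\to H^1(S,\Oh_S(-M))\to H^2(X,\Oh_X(-M-S))
\]
both outer terms vanish by \eqref{van}.
\end{proof}

\section{Fano indices of $\Q$-Fano 3-folds}

We now prove Theorem~\ref{main}. We keep the notation of Section~1, and assume
$f\ge12$ except in the examples. The group of Weil divisors modulo numerical
equivalence embeds in $\Z$, by intersection with a complete curve in $U$. Let
$H$ be its ample generator, and write
\[
A\equiv dH,\qquad -K\equiv qH,\qquad q=df.
\]

\begin{definition}
Put $\varphi(x)=x-1/x$ and
\[
B(X)=r\Bigl(24-\sum_k\varphi(r_k)\Bigr),\qquad g(x)=\frac{x(x^2+2x-4)}4.
\]
\end{definition}

We begin with the inequality of \cite[Theorem~3.8]{JLL}.

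\begin{prop}\label{ineq}
$-K\cdot c_2(X)\ge g(q)H^3$.
\end{prop}

\begin{proof}
Say that a torsion free sheaf of rank $\rho$ has slope $\mu$ if its first Chern
class is numerically $\rho\mu H$. Let $\mu_1\ge\mu_2\ge\mu_3$ be the slopes of
the Harder--Narasimhan factors of $T_X$, each repeated according to its rank.
Their sum is $q$. We claim that
\begin{equation}\label{slopes}
\mu_1\le q/2\quad\text{and}\quad\mu_3\ge1.
\end{equation}
This is clear if $T_X$ is semistable. Proposition~\ref{tangent} gives the first
inequality when the first factor has rank one, and the second when the last
factor has rank one. If the ranks are $(1,2)$, then $\mu_3=(q-\mu_1)/2\ge q/4$.
If they are $(2,1)$, then $\mu_1=(q-\mu_3)/2<q/2$. This proves the claim.

Let $S\subset U$ be a general member of $|mH|$, with $m$ large and divisible.
Each factor $\G$, of rank $\rho$ and slope $\mu$ say, remains slope semistable
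on $S$ by Flenner's restriction theorem \cite[Theorem~7.1.1]{HL}. Bogomolov's
inequality \cite[Theorems~3.4.1 and~7.3.1]{HL} for it reads
\[
(c_1^2-2c_2)(\G|_S)\le\frac{c_1(\G|_S)^2}{\rho}=\rho\mu^2mH^3.
\]
Since $c_1^2-2c_2$ is additive in exact sequences, summing over the factors gives
\[
q^2H^3-2H\cdot c_2(X)\le(\mu_1^2+\mu_2^2+\mu_3^2)H^3.
\]
By \eqref{slopes}, the point $(\mu_1,\mu_2,\mu_3)$ lies in the hexagon whose
vertices are the permutations of $(q/2,\,q/2-1,\,1)$. By convexity,
$\sum\mu_i^2\le q^2/2-q+2$. Therefore $4H\cdot c_2(X)\ge(q^2+2q-4)H^3$.
\end{proof}

\begin{cor}\label{lower}
We have $B(X)\ge g(f)$. If $B(X)<2g(f)$, then $A^3=1/r$.
\end{cor}

\begin{proof}
By \eqref{24} and Proposition~\ref{ineq},
\[
B(X)\ge g(df)\cdot rH^3\ge g(f)\cdot d\cdot rH^3.
\]
Both $d$ and $rH^3$ are positive integers, the latter by Lemma~\ref{basic}. If
$B(X)<2g(f)$, both equal $1$.
\end{proof}

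Next we bound $B(X)$ from above in terms of $r$ alone. Write $r=n_1\cdots n_s$,
where the $n_i>1$ are powers of distinct primes. Put $\sigma=\sum n_i$ and
\[
\beta(r)=r\Bigl(24-\sum_i\varphi(n_i)\Bigr)=r(24-\sigma)+\sum_i\frac r{n_i}.
\]

\begin{lemma}\label{upper}
If the lists $(r_k)$ and $(n_i)$ agree up to order, then $B(X)=\beta(r)$.
Otherwise $B(X)\le\beta(r)-3r/2$.
\end{lemma}

\begin{proof}
We can pass from $(r_k)$ to $(n_i)$ by splitting terms $xy$ into coprime factors
$x,y\ge2$, and then deleting terms. A splitting lowers the sum of the values of
$\varphi$ by $(x-1)(y-1)(1-\frac1{xy})\ge\frac53$. A deletion lowers it by at
least $\varphi(2)=\frac32$.
\end{proof}

Thus $f$ and $r$ are coprime and $\beta(r)\ge g(f)$. These two conditions alone
leave very little room.

\begin{lemma}\label{three}
Let $f\ge12$, $f\ne13,17$, and let $r$ be a positive integer prime to $f$ with
$\beta(r)\ge g(f)$. Then $(f,r)$ is one of
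\[
(12,\ 5\cdot7\cdot11),\qquad(14,\ 3\cdot5\cdot11),\qquad
(19,\ 3\cdot4\cdot5\cdot7).
\]
\end{lemma}

\begin{proof}
The function $g$ is increasing for $f\ge12$, with the following values.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccccc}
f&12&14&15&16&18&19&23\\ \hline
g(f)&492&770&941\frac14&1136&1602&1876\frac14&3283\frac14
\end{array}
\]
Since $\beta(r)>0$, we have $\sum\varphi(n_i)<24$, that is,
$\sigma<24+\sum1/n_i$. Table~\ref{values} lists all solutions of this inequality
of three kinds. In the first two columns it just says $\sigma\le24$. In the
third, $\sigma$ is odd and at most $25$, and $\sigma=25$ requires
$\sum1/n_i>1$, which leaves only $(2,3,7,13)$.

\begin{table}[ht]
\[
\begin{array}{|l|r||l|r||l|r|}
\hline
\multicolumn{2}{|c||}{s=3,\ r\text{ odd}}&
\multicolumn{2}{c||}{s=3,\ \gcd(r,15)=1}&
\multicolumn{2}{c|}{s=4,\ 6\mid r}\\ \hline
3,5,7 &1016&2,7,11&729&2,3,5,7 &1717\\
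3,5,11& 928&2,7,13&495&2,3,5,11&1361\\
3,5,13& 704&4,7,11&765&2,3,5,13& 823\\
3,7,11& 824&4,7,13&171&2,3,7,11& 955\\
3,7,13& 424&      &   &2,3,7,13&  29\\
9,5,7 &1088&      &   &4,3,5,7 &2489\\
5,7,11& 552&      &   &4,3,5,11&1237\\
      &    &      &   &8,3,5,7 &1513\\
      &    &      &   &2,9,5,7 &1231\\ \hline
\end{array}
\]
\caption{The factors $n_i$ and the value of $\beta(r)$}\label{values}
\end{table}

\emph{The case $s\le2$.} If $s\le1$, then $\beta(r)\le145$, which is too small.
If $s=2$, the inequality of arithmetic and geometric means gives
\[
\beta(r)=n_1n_2(24-\sigma)+\sigma\le8^3+24<g(14).
\]
So $f=12$ and $r$ is prime to $6$. If $\sigma\ge20$, then
$\beta(r)\le\sigma^2(24-\sigma)/4+24\le424$. Otherwise $r=35,55,65,77$, and
$\beta(r)=432,456,408,480$ respectively. All these values are less than $g(12)$.

\emph{The case $s=3$.} Here $\sigma\le25$, and in the same way
$\beta(r)\le6^4+\sigma^2/3<g(18)$. So $f\in\{12,14,15,16\}$. The second column
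of the table excludes $f=15$. For even $f$ we use the first column. It excludes
$f=16$. It forces $r=3\cdot5\cdot11$ if $f=14$, since then $7\nmid r$, and
$r=5\cdot7\cdot11$ if $f=12$, since then $3\nmid r$.

\emph{The case $s\ge4$.} As $\varphi(2)+\varphi(5)+\varphi(7)+\varphi(11)>24$,
at most three of the $n_i$ are odd, and at most three are prime to $3$. Hence
$s=4$ and $6\mid r$, and so $f\ge19$. The third column forces $r=420$ and
$f<23$. Since $f$ is prime to $6$, we get $f=19$.
\end{proof}

\begin{prop}\label{final}
If $f\ge12$ and $f\ne13,17$, then $f=19$, $A^3=1/420$, and the basket of $X$
consists of the four points
\[
(r_k,b_k)=(3,\pm1),\ (4,\pm1),\ (5,\pm2),\ (7,\pm3).
\]
\end{prop}

\begin{proof}
The pair $(f,r)$ is one of the three in Lemma~\ref{three}, with
$\beta(r)=552,\ 928,\ 2489$ respectively. In each case
\[
\beta(r)-3r/2<g(f)\quad\text{and}\quad\beta(r)<2g(f).
\]
By Corollary~\ref{lower} and Lemma~\ref{upper}, the $r_k$ are exactly the $n_i$,
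and $A^3=1/r$. Multiplying the relation of Corollary~\ref{cong} by $r$ therefore
gives
\[
f+\frac r{r_k}\,u_k^2\equiv0\pmod{r_k}\qquad\text{for every }k.
\]
For $f=12$ and $r_k=7$ this says $12+55u_k^2\equiv0$, or $u_k^2\equiv5\pmod7$.
For $f=14$ and $r_k=5$ it says $14+33u_k^2\equiv0$, or $u_k^2\equiv2\pmod5$.
Both are impossible. So $f=19$, and for $r_k=3,4,5,7$ we find
$u_k\equiv\pm1,\pm1,\pm2,\pm2$ respectively. Finally $b_k\equiv-19u_k$.
\end{proof}

It remains to check the examples, which are taken from the families listed in
\cite{Su}.

\begin{prop}\label{examples}
Each variety in Table~\ref{ex} is a $\Q$-Fano $3$-fold of the stated Fano index.
\end{prop}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|l||c|l|}
\hline
f&X&f&X\\ \hline
5 &\PP(1,1,1,2)&1,2,3&\text{a smooth hypersurface of degree $5-f$ in }\PP^4\\
7 &\PP(1,1,2,3)&4&\PP^3\\
11&\PP(1,2,3,5)&6&\{xw+z^2+y^3+v^6=0\}\subset\PP(1,2,3,5,1)\\
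13&\PP(1,3,4,5)&8&\{xw+z^2+y^3+v^2=0\}\subset\PP(1,2,3,5,3)\\
17&\PP(2,3,5,7)&9&\{xw+z^2+yv=0\}\subset\PP(1,2,3,5,4)\\
19&\PP(3,4,5,7)& &\\ \hline
\end{array}
\]
\caption{Examples; the coordinates are $x,y,z,w,v$ in this order}\label{ex}
\end{table}

\begin{proof}
In each case the affine cone is smooth away from its vertex, so the
singularities of $X$ come from the orbits of $\C^*$ with nontrivial stabilizer.
A point $\frac1n(a,-a,b)$ with $a,b$ prime to $n$ is terminal \cite[\S5]{Re},
and all our singular points have this form. For the weighted projective spaces
this holds because the weights are pairwise coprime and each divides the sum of
two of the others. Each of the three sextics has a point $\frac15(2,3,\deg v)$.
The only other singularities are two points $\frac13(1,2,5)$ when $f=8$, and the
points $\frac12(1,3,5)$ and $\frac14(1,3,5)$ when $f=9$.

The cone is $\C^4$ or a four-dimensional hypersurface with an isolated
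singularity, so its graded coordinate ring is factorial
\cite[Expos\'e~XI, Corollaire~3.14]{Gr}. As $\C^*$ acts freely outside finitely
many orbits, the divisor class group of $X$ is $\Z\cdot\Oh_X(1)$. In particular,
$X$ is $\Q$-factorial of Picard number one. By adjunction \cite{Do},
$\Oh_X(-K)=\Oh_X(f)$, where $f$ is the sum of the weights, minus the degree of
the equation if there is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) follows from Proposition~\ref{final}. Part (3) and the first sentence
of (2) follow from Proposition~\ref{examples}. Suppose $f(X)=19$. For $n\ge0$ we
have $h^0(nA)=\chi(nA)$ by \eqref{van}. By Theorem~\ref{RR} and
Lemma~\ref{basic}(2), this number depends only on $n$, $f$, $A^3$ and the pairs
$(r_k,\pm b_k)$. By Proposition~\ref{final}, these data are the same for $(X,A)$
and for $(\PP(3,4,5,7),\Oh(1))$. So $(X,A)$ has the Hilbert series of a
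polynomial ring with generators of degrees $3,4,5,7$.
\end{proof}

\end{document}
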